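\documentclass[pra,onecolumn,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\qm}[1]{\langle #1\rangle_{\rm QM}}
\newcommand{\cl}[1]{\langle #1\rangle_{\rm CL}}
\begin{document}
\title{Wells in which classical and quantum uncertainties coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical partner of a stationary quantum state is an ensemble of the same energy. For the harmonic oscillator and the bouncing ball, the two are known to have identical first and second moments of position and momentum, at every level and for every mass. For the infinite box they agree only at large quantum numbers. It is natural to ask which other potentials behave in either way. We prove that, among piecewise smooth single wells with a power law or flat bottom, the oscillator and the bouncing ball are the \emph{only} ones with exact agreement. We also prove that in \emph{every} convex well the dimensionless moments and uncertainty product of the $n$th state lie within $Cn^{-1/3}$ of their classical values, where $C$ is a pure number, independent of the potential, the mass and $\hbar$. The exponent is optimal, and convexity cannot be dropped.
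\end{abstract}
\maketitle

\section{Introduction}

Neither the formal limit $\hbar\to0$ nor Ehrenfest's theorem fully explains how classical mechanics sits inside quantum theory. A quantum state makes statistical predictions, so it has to be compared with a classical ensemble~\cite{Ballentine}. For a bound state $\psi_n$ this is the ensemble of fixed energy, whose position density is approached by local averages of $|\psi_n|^2$ as $n$ grows~\cite{Robinett}.

Usha Devi and Karthik~\cite{UK} made this comparison for the first two moments of dimensionless position and momentum. They found exact equality for the harmonic oscillator and, by numerical integration, for the bouncing ball (see also Ref.~\cite{Goodmanson}). For the infinite box they found equality as $n\to\infty$. Gattus and Karamitsos~\cite{Gattus} revisited the comparison through dimensional analysis. Kheiri~\cite{Kheiri} treated the symmetric linear well and the half oscillator, and studied the powers $|x|^s$, $s=1,\dots,10$, numerically. No further exact case appeared. To our knowledge, no converse to the result of Ref.~\cite{UK} has been proved.

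For general potentials the available results are asymptotic. Yafaev~\cite{Yafaev} showed that quantum and classical averages differ by $O(\hbar^{1/3})$ for a fixed smooth well near a fixed noncritical energy. Mityagin, Siegl and Viola~\cite{MSV} found the limit of the rescaled densities for even wells of regular growth. Dall'Ara and Martini~\cite{DM} obtained pointwise upper bounds on eigenfunctions which are uniform over classes of wells with prescribed structural constants. Bering~\cite{Bering} bounded the semiclassical uncertainty product from above by its oscillator value.

In this paper we first prove the converse: the two exact examples of Ref.~\cite{UK} are the only ones. We then extend the large $n$ agreement from the box to all convex wells, with the optimal rate and a single constant for the whole class.

\section{Classical ensembles and stationary states in a single well}

We consider a particle in an interval $I=(\alpha,\beta)$, where $-\infty\le\alpha\le0\le\beta\le\infty$. Finite ends are rigid walls, and $V=+\infty$ outside $I$. We call $V$ a \emph{well} if it is continuous on $I$, tends to $0$ as $x\to0$, is nondecreasing in $|x|$ on each side of $0$, and tends to infinity at infinite ends.

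A well is \emph{regular} if it is smooth except at finitely many points and if, on each side of $0$ lying in $I$, one of the following holds as $x\to0$:
\begin{equation}\label{regular}
V\sim a|x|^s\quad(a,s>0),\qquad\text{or}\qquad V=O(|x|^N)\ \text{ for every }N .
\end{equation}
The constants may differ between the sides. By Taylor's theorem, (\ref{regular}) is automatic if $V$ is smooth up to the bottom from each side.

Let $(x_-,x_+)$ be the interval where $V<E$, and put
\begin{equation}
q=\sqrt{E-V},\qquad S(E)=\int_{x_-}^{x_+}q\,dx,\qquad T(E)=\int_{x_-}^{x_+}\frac{dx}{q}.
\end{equation}
By Tonelli's theorem $S$ is locally absolutely continuous, with $S'=T/2<\infty$ almost everywhere. The classical ensemble has position density $P_{\rm CL}=1/(Tq)$. Its mean kinetic energy $K=E-\langle V\rangle$ is $K_{\rm CL}=S/T$. None of these depends on the mass.

Two inequalities will be needed. Parametrize the motion from $x_-$ to $x_+$ by $dt=dx/q$, so that $0\le t\le T$ and $\int\dot x^2dt=S$. Wirtinger's inequality $\int(x-\cl{x})^2dt\le(T/\pi)^2\int\dot x^2dt$ gives
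\begin{equation}\label{wirt}
(\Delta x)^2_{\rm CL}\,K_{\rm CL}\le S^2/\pi^2 ,
\end{equation}
which is the classical form of Bering's bound~\cite{Bering}. The Schwarz inequality applied to $\cl{x}-x_-=T^{-1}\int(T-t)\dot x\,dt$ gives
\begin{equation}\label{schwarz}
\left(\cl{x}-x_-\right)^2K_{\rm CL}\le S^2/3 .
\end{equation}

On the quantum side we put $h=\hbar/\sqrt{2m}$ and write
\begin{equation}
-h^2\psi''+V\psi=E_n(h)\,\psi .
\end{equation}
Here $\psi$ is real, normalized, and has $n=0,1,2,\dots$ nodes. The functions $\rho=\psi^2$ and $F=h^2\psi'^2+(E-V)\psi^2$ obey
\begin{equation}\label{F}
F'=-V'\rho,\qquad \tfrac12h^2\rho''=F-2(E-V)\rho .
\end{equation}
Define $Lg=2(E-V)g'-V'g$, with formal adjoint $L^*r=-2[(E-V)r]'-V'r$. Then (\ref{F}) gives $\frac12h^2\rho'''=L^*\rho$, and integration by parts gives the hypervirial relation~\cite{Hirsch}
\begin{equation}\label{hyper}
\qm{Lg}+\tfrac12h^2\qm{g'''}=h^2\left[g\,\psi'^2\right]_\alpha^\beta .
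\end{equation}

We also use the leading WKB approximation. Define the Pr\"ufer variables by
\begin{equation}\label{prufer}
\psi=\sqrt{{\cal A}/q}\,\sin\theta,\qquad h\psi'=\sqrt{{\cal A}q}\,\cos\theta,\qquad {\cal A}=F/q .
\end{equation}
Fix an energy $E$ of a regular well such that each of $x_\pm$ is either a smooth turning point with $V'\ne0$, or a wall at which $V<E$. By Sard's theorem almost every energy qualifies. Let $\nu\in\{0,1,2\}$ be the number of walls reached, and define $h_n$ by $E_n(h_n)=E$. Then, as $n\to\infty$,
\begin{equation}\label{BS}
S(E)/h_n=\pi\left(n+\tfrac12+\tfrac{\nu}{4}\right)+o(1).
\end{equation}
If $\nu=0$, then locally uniformly in $(x_-,x_+)$,
\begin{equation}\label{WKB}
{\cal A}\to\frac2T,\qquad \theta(x)=\frac1{h_n}\int_{x_-}^xq\,dx+\frac\pi4+o(1),
\end{equation}
and $\qm{W}\to\cl{W}$ for piecewise smooth $W$ of polynomial growth.

For smooth wells these facts are proved in Refs.~\cite{Olver,Yafaev}; the shape of $V$ deep in the forbidden region has an exponentially small effect. Walls and nonsmooth points are handled by the exact equations $\theta'=q/h+(q'/2q)\sin2\theta$ and $(\ln{\cal A})'=-(q'/q)\cos2\theta$. Since $q'/q$ is integrable near such a point, a small neighbourhood of it contributes a small error, uniformly in $h$.

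Following Ref.~\cite{UK}, we use in both theories the dimensionless variables
\begin{equation}
X=\frac{2x-x_+-x_-}{x_+-x_-},\qquad P=\frac{p}{\sqrt{2mE}},\qquad E=E_n(h).
\end{equation}
In both, $\langle P\rangle=0$ and $\langle P^2\rangle=K/E$. So the first two moments of $X$ and $P$ agree precisely when $\langle x\rangle$, $\langle x^2\rangle$ and $\langle V\rangle$ agree. We call a well \emph{exact} if this happens for every $n$ and every mass, whenever $T(E_n)$ is finite. The next two sections prove the following statements.

\medskip\noindent
{\bf Theorem 1.} \emph{A regular well is exact if and only if it is the harmonic oscillator, $V=ax^2$ on the line, or the bouncing ball, $V=a|x|$ on a half line with a wall at $0$.}

\medskip\noindent
{\bf Theorem 2.} \emph{There is an absolute constant $C$ such that, for every convex well, every mass and every $n\ge2$, the quantum and classical values of each of
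\[
\langle X\rangle,\qquad\langle X^2\rangle,\qquad\langle P^2\rangle,\qquad(\Delta X)^2(\Delta P)^2,
\]
and of the probability of any interval of positions, differ by at most $Cn^{-1/3}$. No smoothness is required. The exponent $1/3$ cannot be increased, even for the uncertainty product alone.}

\section{Exact agreement of first and second moments}

The two wells of Theorem 1 are exact. Indeed, $\cl{Lg}=(2/T)[qg]_{x_-}^{x_+}$. Comparing with (\ref{hyper}), we see that $\langle Lg\rangle=0$ in both theories when $g$ is a polynomial of degree at most two vanishing at the walls. For the oscillator, $g=1,x$ give $\langle x\rangle=0$ and $\langle V\rangle=E/2$. For $V=x$ on $x>0$, the choices $g=x,x^2$ give $\langle x\rangle=2E/3$ and $\langle x^2\rangle=8E^2/15$.

The converse has three steps. We show that an exact well stays exact when its bottom is magnified into a power law or a box (Sec.~\ref{magnify}). We then find all exact wells of that form (Secs.~\ref{sym}--\ref{asym}). Finally we show that the magnified well determines the original one (Secs.~\ref{osc} and \ref{ball}).

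\subsection{Magnifying the bottom of an exact well}\label{magnify}

The levels are simple, and the Hellmann--Feynman theorem gives $h\,dE_n/dh=2K_{\rm QM}>0$. Hence, for almost every $h$,
\begin{equation}
h\,\frac{d}{dh}S(E_n(h))=T\,K_{\rm QM}=S\,\frac{K_{\rm QM}}{K_{\rm CL}} .
\end{equation}
Agreement of the kinetic energies for all masses is therefore equivalent to
\begin{equation}\label{action}
S(E_n(h))=c_nh ,
\end{equation}
with constants $c_n$ independent of $h$.

Put $M_k(E)=\int_{x_-}^{x_+}x^kq\,dx$, so that $M_k'=\cl{x^k}S'$ almost everywhere. Given (\ref{action}), agreement of $\langle x^k\rangle$ for almost every mass is equivalent to
\begin{equation}\label{Mk}
M_k(E_n(h''))-M_k(E_n(h'))=c_n\int_{h'}^{h''}\qm{x^k}\,dh\qquad\text{for all }h',h''>0 .
\end{equation}

Let $V$ be regular and exact. A rescaled well $V_j(x)=V(y_j+\lambda_jx)/\epsilon_j$ is exact with the same $c_n$, because $S$ and $h$ are both divided by $\lambda_j\sqrt{\epsilon_j}$. We choose the rescalings so that $V_j$ converges to a simple limit $U$.

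Suppose first that $V$ follows a power law on each side of $0$ lying in $I$. Let $s$ be the largest exponent, and take $y_j=0$, $\epsilon_j=\lambda_j^s$, $\lambda_j\to0$. Then $U=a|x|^s$ on a side with exponent $s$, with that side's coefficient $a$. On a side with a smaller exponent, or behind a wall at $0$, $U=+\infty$.

Suppose instead that $V$ is flat on some side (compare Ref.~\cite{BP}). Then the width $w(E)=x_+-x_-$ is not bounded by any positive power of $E$ as $E\to0$. So for each $j\ge2$ there is an energy $e_j$ with $w(e_j/j^2)\ge(1-1/j)\,w(e_j)$; otherwise iteration would give a power bound. Take $y_j=x_-(e_j)$, $\lambda_j=w(e_j)$ and $\epsilon_j=e_j/j$. Then $V_j\ge j$ outside $(0,1)$ and $V_j<1/j$ on $(1/j,1-1/j)$, so $U$ is the infinite box.

We claim that \emph{$U$ is exact, with the same constants $c_n$}. In both cases $V_j\to U$ locally uniformly inside the interval of $U$, and $V_j\to\infty$ outside its closure. Fix $h$. The min--max principle, with compactly supported trial functions, gives $\limsup_jE_n^{V_j}\le E_n^U$. The eigenfunctions are thus bounded in $H^1$. By monotonicity, $V_j\ge E_n^{V_j}+1$ outside a fixed bounded interval for all large $j$, so they also have uniformly exponential tails.

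Along a subsequence the eigenfunctions therefore converge in $L^2((1+x^2)dx)$. By Fatou's lemma the limits have finite energy for $U$ and vanish outside its interval. They are orthonormal eigenfunctions of $U$, with eigenvalues at most $E_n^U$. Induction on $n$ shows that these eigenvalues equal $E_n^U$.

Thus $E_n$, $\qm{x}$ and $\qm{x^2}$ converge, and they are bounded for $h$ in compact subsets of $(0,\infty)$. Bounded convergence carries (\ref{action}) and (\ref{Mk}) over to $U$. The moments of $U$ are continuous in $h$ by scaling, and the claim follows.

The box is not exact, since $\qm{X^2}=\frac13-2/[(n+1)\pi]^2$ while $\cl{X^2}=\frac13$~\cite{UK}. It remains to examine the power laws.

\subsection{Symmetric power law wells}\label{sym}

Let $U=a|x|^s$ on the line, and consider the ground state. The difference $\sigma=\rho-P_{\rm CL}$ is even. If $U$ is exact, $\sigma$ is orthogonal to $1$, $x^2$ and $U$. We count its sign changes, a standard device in moment problems~\cite{Karlin}.

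On $(0,x_+)$ the density $\rho$ decreases while $P_{\rm CL}$ increases to infinity. Hence there is $y\in[0,x_+)$ such that $\sigma<0$ on $(y,x_+)$ and $\sigma>0$ on $(0,y)$ and $(x_+,\infty)$.

For $s\ne2$, $U$ is a strictly convex or strictly concave function of $x^2$. Choose $b_0,b_1$ so that $U-b_0-b_1x^2$ vanishes at $y$ and $x_+$. Its product with $\sigma$ has one sign, and so has a nonzero integral. This contradiction shows that $s=2$.

The argument used only one state and one mass. It excludes agreement in the ground state of any even well that is strictly convex or strictly concave in $x^2$.

\subsection{Power law wells with a rigid wall}

Let $U=x^s$ on $x>0$, and consider the ground state again. The function $G=\psi^2\,(x\psi'/\psi)'$ satisfies
\begin{equation}
G=\psi\psi'-x\psi'^2-h^{-2}x(E-x^s)\psi^2,\qquad G'=-h^{-2}\left[2E-(s+2)x^s\right]\psi^2 .
\end{equation}
It vanishes at $0$ and at infinity, and it first falls and then rises. Hence $G<0$, and
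\begin{equation}
x\frac{d}{dx}\ln\frac{\rho}{P_{\rm CL}}=\frac{2x\psi'}{\psi}-\frac{s\,x^s}{2(E-x^s)}
\end{equation}
is strictly decreasing on $(0,x_+)$. So $\rho=P_{\rm CL}$ at no more than two points of that interval. Counting $x_+$, the difference $\sigma$ has $k\le3$ sign changes on $(0,\infty)$.

If $s\ne1,2$, the powers $1,x,x^2,x^s$ are distinct. Some nontrivial combination of $k+1$ of them vanishes at the $k$ sign changes. By Descartes' rule of signs, which holds for real exponents, these zeros are simple and there are no other positive zeros. The product of this combination with $\sigma$ has one sign, which contradicts exactness.

If $s=2$, take $h=1$, so that $E=3$ and $\psi\propto xe^{-x^2/2}$. Then $\qm{x}=2/\sqrt\pi$ differs from $\cl{x}=2\sqrt3/\pi$, as noted in Ref.~\cite{Kheiri}. Only $s=1$ remains.

\subsection{Asymmetric power law wells}\label{asym}

Let $U=(|x|/\ell_\pm)^s$ for $\pm x>0$, where, after a reflection, $\ell_+>\ell_->0$. We show that the mean positions cannot agree at all levels. Set $E=1$ and $h=h_n$. The classical mean $\mu=\cl{x}$ is positive.

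The function
\begin{equation}
g(x)=\frac1{2q(x)}\int_{-\ell_-}^x\frac{t-\mu}{q(t)}\,dt
\end{equation}
solves $Lg=x-\mu$ in the allowed region. It continues analytically through both turning points. To see this at $\ell_+$, write $1-U=(\ell_+-x)\kappa(x)$, where $\kappa$ is positive and analytic on $x>0$. The integral over the whole allowed region vanishes, so
\begin{equation}
g(x)=-\frac1{2\sqrt{\kappa(x)}}\int_0^1\frac{t-\mu}{\sqrt{\tau\,\kappa(t)}}\,d\tau,\qquad t=\ell_++\tau(x-\ell_+).
\end{equation}
This defines $g$ for all $x>0$, with polynomially bounded derivatives at infinity. The left side is treated in the same way. Near the origin,
\begin{equation}\label{gexp}
g=Q(x)+\tfrac12g_0U(x)+O\!\left(|x|^{\min(2s,\,s+1)}\right),\qquad g_0=g(0)<0 .
\end{equation}
Here $Q$ is a quadratic polynomial, and the expansion may be differentiated on each side.

Since $\qm{x}-\mu=\qm{Lg}=\frac12h^2\int g\rho'''dx$, exactness would imply
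\begin{equation}\label{zero}
\int g\,\rho'''\,dx=0\qquad\text{for all }n .
\end{equation}
By (\ref{WKB}), $\rho$ is bounded near $0$ uniformly in $n$. We distinguish three cases.

\emph{The case $s>2$.} Now $g'''$ is locally integrable, so (\ref{zero}) gives $\qm{g'''}=0$, and in the limit $\cl{g'''}=0$.

Let $u_k$, for odd $k$, be the compactly supported distribution $(1-U)_+^{-k/2}$, defined at the turning points by analytic continuation in the exponent. These obey $(1-U)u_k=u_{k-2}$ and $u_k'=\frac k2U'u_{k+2}$. The second order WKB density is
\begin{equation}
r=-\tfrac18U''u_5-\tfrac5{32}U'^2u_7=-\tfrac1{16}\left[U''u_5+(U'u_5)'\right].
\end{equation}
Direct differentiation shows that
\begin{equation}
L^*r=\tfrac14U'''u_3+\tfrac98U'U''u_5+\tfrac{15}{16}U'^3u_7=\tfrac12u_1''' .
\end{equation}
Consequently $0=-\frac12\int g'''u_1=\int r\,Lg=\int(x-\mu)\,r$.

Using $xU''=(s-1)U'$ and $U'u_5=\frac23u_3'$, we find $\int xr=-\frac{s-2}{16}\int U'u_5=0$. On the other hand, Euler's beta integral gives
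\begin{equation}
\int r=-\frac{s-1}{16}\left(\frac1{\ell_+}+\frac1{\ell_-}\right)\frac{\Gamma(1-1/s)\,\Gamma(-3/2)}{\Gamma(-1/2-1/s)},
\end{equation}
which is nonzero because $-1<-\frac12-\frac1s<-\frac12$. Since $\mu>0$, this is a contradiction.

For the other two cases, put $z_n=e^{2i\theta(0)}$. By (\ref{BS}) and (\ref{WKB}),
\begin{equation}
z_{n+1}/z_n\to e^{i\gamma},\qquad\gamma=\frac{2\pi\ell_-}{\ell_++\ell_-}\in(0,\pi).
\end{equation}
The sequence $z_n$ thus has at least three distinct limit points on the unit circle. We show that (\ref{zero}) forces all limit points onto one straight line, which is impossible. Pass to a subsequence along which $\theta(0)\to\vartheta$ modulo $\pi$, and put $z=e^{2i\vartheta}$.

\emph{The case $s=2$.} By (\ref{gexp}), $g'''=g_0(\ell_+^{-2}-\ell_-^{-2})\,\delta(x)+W$ with $W$ locally bounded. Since $\rho(0)\to(1-{\rm Re}\,z)/T$, Eq.~(\ref{zero}) becomes
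\begin{equation}
g_0\left(\ell_+^{-2}-\ell_-^{-2}\right)(1-{\rm Re}\,z)+T\cl{W}=0 .
\end{equation}
This fixes ${\rm Re}\,z$.

\emph{The case $s<2$.} We may replace $g$ in (\ref{zero}) by $f=g-Q$, which satisfies $f^{(k)}=O(|x|^{s-k})$ near $0$. Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $R\ge1$, split $f=f\chi(x/Rh)+f\,[1-\chi(x/Rh)]$.

Three integrations by parts bound the contribution of the second term by $O(1)+O((Rh)^{s-2})$. In the first term put $x=hy$. Locally uniformly in $y$, we have $h^{-s}f(hy)\to\frac12g_0U(y)$, and $\rho(hy)\to(2/T)\sin^2(y+\vartheta)$ together with its first derivative. The third derivative converges in $L^1_{\rm loc}$, because $\frac12h^2\rho'''=L^*\rho$.

Multiplying (\ref{zero}) by $h^{2-s}$ and letting $n\to\infty$, we obtain
\begin{equation}
\int U(y)\,\chi(y/R)\sin(2y+2\vartheta)\,dy=O(R^{s-2}).
\end{equation}
Letting $R\to\infty$ gives ${\rm Im}(Zz)=0$, where $Z$ is the Fourier transform of $U$ at wave number $2$:
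\begin{equation}
Z=\frac{\Gamma(s+1)}{2^{s+1}}\left[\ell_+^{-s}e^{i\pi(s+1)/2}+\ell_-^{-s}e^{-i\pi(s+1)/2}\right].
\end{equation}
The two terms have different moduli, so $Z\ne0$. Again $z$ lies on a fixed line.

No asymmetric power law is therefore exact. The magnified well $U$ is an oscillator or a bouncing ball, and $V$ shares its constants $c_n$.

\subsection{Harmonic oscillator}\label{osc}

If $U$ is an oscillator, then $c_0=\pi/2$. Consider the ground state of the original well $V$, for any mass with $T(E_0)<\infty$. Heisenberg's inequality, exactness, (\ref{wirt}) and (\ref{action}) give, in turn,
\begin{equation}
\frac{h^2}4\le(\Delta x)^2_{\rm QM}K_{\rm QM}=(\Delta x)^2_{\rm CL}K_{\rm CL}\le\frac{S^2}{\pi^2}=\frac{h^2}4 .
\end{equation}
The ground state has minimum uncertainty, so it is a Gaussian. Hence $I$ is the whole line and $V=E_0+h^2\psi''/\psi$ is quadratic.

\subsection{Bouncing ball}\label{ball}

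Let $-\zeta_0>-\zeta_1>\cdots$ be the zeros of the Airy function. If $U$ is a bouncing ball, then
\begin{equation}
c_n=\tfrac23\zeta_n^{3/2}=\pi\left(n+\tfrac34\right)+o(1).
\end{equation}
Comparing (\ref{action}) with (\ref{BS}) for the well $V$ shows that $\nu=1$ at almost every energy. A wall is thus reached at arbitrarily small energies. After a reflection we may assume that this wall is $\alpha$, so that $x_-=\alpha$ for all $E$.

Consider the ground state of $V$, for a mass with $T(E_0)<\infty$, and put $d=\qm{x}-\alpha$. Use this state as a trial function for the linear potential $\lambda(x-\alpha)$ on $(\alpha,\infty)$. The variational principle gives $K_{\rm QM}+\lambda d\ge\zeta_0(h\lambda)^{2/3}$, with equality only for the Airy ground state. The choice $\lambda=2K_{\rm QM}/d$ yields the first inequality in
\begin{equation}
\frac4{27}\zeta_0^3h^2\le d^2K_{\rm QM}=(\cl{x}-x_-)^2K_{\rm CL}\le\frac{S^2}3=\frac4{27}\zeta_0^3h^2 .
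\end{equation}
The second is (\ref{schwarz}). So $\psi$ is the Airy ground state, $\beta=\infty$, and $V$ is linear. This proves Theorem 1.

Condition (\ref{regular}) served only to produce the limit $U$. It can be dropped if instead $V\sim a_\pm|x|^{s_\pm}$ at each infinite end of $I$, since a rescaling with $\lambda_j\to\infty$ then gives a power law. It can also be dropped if $I$ is bounded, since $V/j$ then tends to a box.

\section{Approximate agreement in convex wells}

We turn to Theorem 2. Rescale so that $E=1$ and $x_\pm=\pm1$, whence $X=x$. Let $x_0$ be a minimum of $V$. All $n$ nodes lie in $[-1,1]$, and since $q\le1$, Sturm's theorem separates them by at least $\pi h$. Hence, for $n\ge2$,
\begin{equation}\label{hn}
h\le\frac2{\pi(n-1)}<1 .
\end{equation}
It suffices to bound the errors by $Ch^{1/3}$. From now on $C$ denotes absolute constants. We work to the right of $x_0$; the left side is identical.

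\subsection{Interior of the allowed region}

Put $u=1/q$ and ${\cal A}_0={\cal A}(x_0)$. By convexity, $u'=\frac12V'u^3$ is nonnegative and nondecreasing on $(x_0,1)$. Let $(x_0,b)$ be the largest such interval, possibly empty, on which $hu'\le\frac12$. Equivalently, $hV'\le q^3$ there. A subscript $b$ denotes the value at $b$.

Convexity gives $1-q_b^2=V(b)\le2q_b^3/h$. So either $q_b^2\ge\frac12$ or $q_b^3\ge h/4$. In both cases
\begin{equation}\label{ub}
hu_b^2\le4h^{1/3}.
\end{equation}

From (\ref{F}) and (\ref{prufer}),
\begin{equation}\label{Aprime}
{\cal A}'=\tfrac12h^2u'\rho'',\qquad h|\rho'|\le{\cal A},\qquad\rho=\tfrac12u{\cal A}-\tfrac14h^2u^2\rho'' .
\end{equation}
Let $x_0<y<b$. Since $u'$ is monotone, the second mean value theorem gives
\[
{\cal A}(y)-{\cal A}_0=\tfrac12h^2u'(y^-)\left[\rho'(y)-\rho'(\xi)\right]
\]
for some $\xi\in[x_0,y]$. The right side is at most $hu'(y^-)\max_{[x_0,b]}{\cal A}$ in modulus. It follows that
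\begin{equation}
{\cal A}\le2{\cal A}_0,\qquad|{\cal A}-{\cal A}_0|\le2hu'{\cal A}_0\qquad\text{on }(x_0,b).
\end{equation}
Now integrate the last identity in (\ref{Aprime}), treating its final term by parts. For $x_0\le y\le b$,
\begin{equation}\label{bulk}
\left|\int_{x_0}^y\left(\rho-\tfrac12{\cal A}_0u\right)dx\right|\le h{\cal A}_0\int_{x_0}^yuu'\,dx+h{\cal A}_0u_b^2\le\tfrac32{\cal A}_0hu_b^2 .
\end{equation}

\subsection{Turning point and forbidden region}

If $b=1$, then $u$ stays bounded, so $x=1$ is a wall and nothing lies beyond it. Otherwise $hV'(b^+)\ge q_b^3$. With $\delta=hu_b\le2$, convexity gives
\begin{equation}\label{lin}
V(x)-1\ge q_b^2\left(\frac{x-b}\delta-1\right)\qquad(x\ge b).
\end{equation}
In particular $1-b\le\delta$. Concavity of $q^2$ gives $q^2\ge q_b^2(1-x)/(1-b)$ on $(b,1)$, and hence
\begin{equation}\label{cltail}
\int_b^1u\,dx\le2u_b\delta=2hu_b^2 .
\end{equation}

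By (\ref{F}), $F$ is nonincreasing here, so $h^2\psi'^2\le F(b)\le2{\cal A}_0q_b$ on $[b,1]$. Together with $\psi(b)^2\le2{\cal A}_0u_b$, this gives $\rho\le8{\cal A}_0u_b$ on $[b,1]$.

Beyond $x=1$, $|\psi|$ decreases. Beyond $b+2\delta$, Eq.~(\ref{lin}) gives $V-1\ge h^2/\delta^2$, so $|\psi|$ falls at least as fast as $e^{-x/\delta}$. Therefore
\begin{equation}\label{qtail}
\int_b^\infty(1+x^2)\rho\,dx\le C{\cal A}_0hu_b^2,\qquad\int_1^\beta(V-1)\rho\,dx\le h^2|\psi\psi'|_{x=1}\le4h{\cal A}_0 .
\end{equation}
The second estimate follows on multiplying the Schr\"odinger equation by $\psi$ and integrating.

Set $u=0$ outside $(-1,1)$. Combining (\ref{ub}), (\ref{bulk}), (\ref{cltail}) and (\ref{qtail}), we have for every interval $J$
\begin{equation}\label{J}
\left|\int_J\left(\rho-\tfrac12{\cal A}_0u\right)dx\right|\le C{\cal A}_0h^{1/3}.
\end{equation}
Taking $J=\mathbb R$ gives $|1-\frac12{\cal A}_0T|\le C{\cal A}_0h^{1/3}$. Since $T\ge2$, we get ${\cal A}_0\le2$ when $h$ is below an absolute constant.

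For larger $h$ we use $h\|\psi'\|_2\le1$, and $h^2|\psi''|\le|\psi|$ on $(-1,1)$. These give $\psi(x_0)^2\le1/h$ and $h^2\psi'(x_0)^2\le\frac12+2/h$. So ${\cal A}_0\le C$ in all cases, and (\ref{J}) becomes
\begin{equation}\label{Kol}
\left|\int_J(\rho-P_{\rm CL})\,dx\right|\le Ch^{1/3}.
\end{equation}

On $(-1,1)$ the functions $x$, $x^2$ and $1-V$ are bounded by $1$ and have total variation at most $2$. Integration by parts and (\ref{Kol}) control their averages there, and (\ref{qtail}) controls the remainder. Thus $\langle X\rangle$, $\langle X^2\rangle$ and $\langle P^2\rangle$ differ from their classical values by at most $Ch^{1/3}$. The classical values are bounded by $1$, so the same holds for the uncertainty product. With (\ref{hn}), this proves the bounds of Theorem 2.

\subsection{Box with a tilted or stepped floor}

To see that the exponent is optimal, take $V=x$ between walls at $0$ and $1$, and choose the mass so that $E_n=1$. The classical ensemble is that of the bouncing ball. With $X=2x-1$, its uncertainty product is $16/135$.

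Put $\eta=h^2\psi'(1)^2$. Equation (\ref{hyper}) with $g=1,x,x^2$ gives
\begin{equation}
h^2\psi'(0)^2=1+\eta,\qquad\qm{x}=\frac{2-\eta}3,\qquad\qm{x^2}=\frac{8-7\eta}{15}.
\end{equation}
Hence
\begin{equation}
(\Delta X)^2_{\rm QM}(\Delta P)^2_{\rm QM}=\frac{4(4-\eta-5\eta^2)(1+\eta)}{135}=\frac{16}{135}+\frac4{45}\,\eta+O(\eta^2).
\end{equation}
The eigenfunction is proportional to $\phi((1-x)h^{-2/3})$, where $\phi(t)=\sqrt t\,J_{1/3}(\frac23t^{3/2})$. Here $h^{-2/3}$ is the $(n+1)$th positive zero $t_n$ of $\phi$. By the Bessel asymptotics~\cite{Olver}, $t_n$ is of order $n^{2/3}$, and $(1+\eta)/\eta=\phi'(t_n)^2/\phi'(0)^2$ is of order $t_n^{1/2}$. So $\eta$, and with it the error in the product, is of exact order $n^{-1/3}$. This completes the proof of Theorem 2.

To see that convexity matters, place walls at $-1$ and $2$, with $V=0$ for $x<0$ and $V=\frac34$ for $x>0$. For $h=1/(\pi k)$, the state $n=2k-1$ has $E=1$. It is proportional to $\sin\pi kx$ on the left and to $2\sin(\pi kx/2)$ on the right. This gives $\qm{x}=5/6$ for every $k$, whereas $\cl{x}=7/10$. Rounding the step on a small enough scale, depending on $k$, produces regular wells with the same discrepancy in the limit. So no error bound tending to zero with $n$ holds for all wells.

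\section{Summary}

We have determined how far the agreement between quantum and classical uncertainties found in Ref.~\cite{UK} extends. Among regular single wells, equality of the first and second moments at all levels and masses characterizes the harmonic oscillator and the bouncing ball. In each of these two cases, a quantum lower bound on the spread of the ground state meets a classical upper bound on the spread of the orbit, and this fixes the potential. Approximate agreement holds in every convex well, with an error of at most $Cn^{-1/3}$, and this rate is optimal.

We have not optimized $C$. We have also not classified the wells that show exact agreement for one fixed mass only. That question is settled here for pure power laws, where the mass scales out, and for the even wells described in Sec.~\ref{sym}.

\end{document}
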